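\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{\operatorname{Mat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\kar}{\operatorname{char}}
\newcommand{\udim}{\underline{\dim}\,}

\title{Near-optimal degree bounds for semi-invariant rings of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
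For a quiver with no oriented cycles and a dimension vector of total size $N$, we show that the null cone is defined in weights of size $O(4^{N/5})$, and that the ring of semi-invariants is generated in weights of size $O(r\,4^{N/5})$, where $r$ is its Krull dimension. Up to a constant, the first bound is optimal in every characteristic, and the second is optimal in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Derksen and Makam \cite{DM2} bounded the weights needed to generate the ring of semi-invariants of a quiver with no oriented cycles. We replace their bound by roughly its fourth root, and we determine the exact exponential rate of growth.

\subsection{Semi-invariants for quiver representations}
Throughout, $K$ is an algebraically closed field, and $Q=(Q_0,Q_1)$ is a quiver with $n\geq2$ vertices and no oriented cycles. We fix a dimension vector $\alpha$. After deleting vertices, we may assume that $\alpha_x\geq1$ for all $x$. We put $N=\|\alpha\|_1$ and $\alpha_{\max}=\max_x\alpha_x$. The ring of semi-invariants
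$$\SI(Q,\alpha)=K[\Rep(Q,\alpha)]^{\SL(\alpha)}=\bigoplus_{\sigma\in\Z^{Q_0}}\SI(Q,\alpha)_\sigma$$
is graded by weights, and $r$ denotes its Krull dimension. We have $\SI(Q,\alpha)_0=K$, and every weight that occurs satisfies $\sigma(\alpha):=\sum_x\sigma_x\alpha_x=0$. As in \cite{DM2}, weights are measured by the norm
$$|\sigma|_\alpha=\tfrac12\sum_x\alpha_x|\sigma_x|.$$
When $\sigma(\alpha)=0$, this equals both $\sum_{\sigma_x>0}\alpha_x\sigma_x$ and $\sum_{\sigma_x<0}\alpha_x|\sigma_x|$.

Given a weight $\tau$, let $Q_+$ and $Q_-$ be the sets of vertices where $\tau$ is positive and negative. For $x\in Q_+$ and $y\in Q_-$, put $A_x=K^{\tau_x}$ and $B_y=K^{-\tau_y}$, and let $E_{xy}$ be the vector space with the paths from $x$ to $y$ as a basis. Each element $t$ of
$$\E_\tau=\bigoplus_{x\in Q_+,\,y\in Q_-}E_{xy}\otimes\Hom(A_x,B_y)$$
defines, for every representation $V$, a linear map
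$$t_V:\ V_+=\bigoplus_{x\in Q_+}V(x)\otimes A_x\longrightarrow V_-=\bigoplus_{y\in Q_-}V(y)\otimes B_y.$$

\begin{theorem}[\cite{DW,DZ,SV}]\label{si}
If $\tau(\alpha)=0$, then the functions $V\mapsto\det t_V$ with $t\in\E_\tau$ span $\SI(Q,\alpha)_\tau$.
\end{theorem}

\subsection{Known bounds}
The null cone is the common zero set of the semi-invariants of nonzero weight. Let $\gamma_w(Q,\alpha)$ be the least $\delta\geq0$ such that those with $|\sigma|_\alpha\leq\delta$ already define it. Let $\beta_w(Q,\alpha)$ be the least $\delta\geq0$ such that those with $|\sigma|_\alpha\leq\delta$ generate $\SI(Q,\alpha)$. Clearly $\gamma_w\leq\beta_w$. The best general bounds that we know of are
\begin{equation}\label{old}
\gamma_w(Q,\alpha)\leq\frac{N^{2n}}{4(n-1)^{2n-2}},\qquad
\beta_w(Q,\alpha)\leq\frac{3rn^2N^{4n}}{128(n-1)^{4n-4}}.
\end{equation}
They were proved in \cite{DM2}, the second one in characteristic $0$, and that restriction was removed in \cite{DM3}. For the worst value of $n$, the second bound grows like $e^{4N/e}\approx4.36^N$. The lower bound in \cite{DM2} grows like $2^{N/3}\approx1.26^N$.

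\subsection{Main results}
Define
$$\Phi(\alpha)=\min\Big\{\alpha_{\max}\prod_{x\in Q_0}\alpha_x,\ \ 10^5\cdot4^{N/5}\Big\}.$$
In particular $\Phi(\alpha)\leq\alpha_{\max}(N/n)^n$, which should be compared with \eqref{old}.

\begin{theorem}\label{null cone bound}
In any characteristic, $\gamma_w(Q,\alpha)\leq\Phi(\alpha)$.
\end{theorem}

\begin{theorem}\label{main}
In any characteristic, $\SI(Q,\alpha)$ is generated by semi-invariants of weights $\sigma$ with $|\sigma|_\alpha\leq r\,\Phi(\alpha)$.
\end{theorem}

\begin{corollary}\label{independent}
If $\kar K=0$, then $\beta_w(Q,\alpha)\leq\frac12\|\alpha\|_2^4\,\Phi(\alpha)$, whatever the arrows of $Q$.
\end{corollary}

One ingredient is the following result. It was known for $d\geq|\sigma|_\alpha-1$, see \cite{DM1}. It was also known for $d>\lambda\|\alpha\|_2^2$, where $-\lambda$ is the least eigenvalue of the Tits form, see \cite[Theorem~B]{B+}. Our threshold depends on neither the size of the weight nor the arrows.

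\begin{theorem}\label{bpf}
Let $V$ be $\sigma$-semistable, and let $d\geq1$ satisfy $d\geq\dim V(x)$ for all $x$ with $\sigma_x>0$. Then some semi-invariant of weight $d\sigma$ is nonzero at $V$.
\end{theorem}

There is little room left in these bounds.

\begin{proposition}\label{lower}
\ 
\begin{enumerate}
\item For every $N\geq5$ there is a pair $(Q,\alpha)$ with $\|\alpha\|_1=N$ and $\gamma_w(Q,\alpha)\geq\frac12\,4^{N/5}$.
\item For $n\geq2$, $a\geq1$ and $\alpha=(a,a+1,\dots,a+1)\in\Z^n$, there is a quiver $Q$ with $\gamma_w(Q,\alpha)\geq\big(\frac a{a+1}\big)^{n-2}\prod_x\alpha_x$.
\item Let $\kar K=p>0$. There is a constant $c_p>0$ such that for every $N\geq2p+5$ there are pairs $(Q,\alpha)$ with $\|\alpha\|_1=N$, with $r$ arbitrarily large, and with $\beta_w(Q,\alpha)\geq c_p\,r\,4^{N/5}$.
\end{enumerate}
\end{proposition}

Thus the largest value of $\gamma_w$ for given $N$ is $\Theta(4^{N/5})$. As a function of $N$ and $r$, Theorem~\ref{main} is optimal up to a constant in each positive characteristic. In characteristic $0$, the largest value of $\beta_w$ lies between $\frac12\,4^{N/5}$ and $10^5N^4\,4^{N/5}$, so its exponential growth rate is exactly $4^{1/5}\approx1.3195$.

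We do not know whether the polynomial factor is needed in characteristic $0$, or whether $\beta_w\leq C_n\prod_x\alpha_x$ holds there with $C_n$ depending only on $n$. The last question includes the ring of matrix semi-invariants $R(k,m)=K[\M_{k,k}^m]^{\SL_k\times\SL_k}$, where $\alpha=(k,k)$. For this ring we do not improve the upper bound $k^6$ of \cite{DM1}. We do improve the lower bound $k^2$ of \cite{Makam}, and this shows that $\beta_w\leq\prod_x\alpha_x$ is false. Here $\beta$ denotes the largest degree in a minimal homogeneous generating set.

\begin{proposition}\label{sqrt2}
If $\kar K=0$ and $m\geq k^2$, then $\beta(R(k,m))\geq(\sqrt2-o(1))k^2$ as $k\to\infty$.
\end{proposition}

\subsection{Organization}
We keep the three stages of the argument in \cite{DM2}, with a new estimate at each stage. Section~\ref{LA} bounds the weights on extremal rays. Section~\ref{CIT} passes from the null cone to generators with a linear loss instead of a quadratic one. Section~\ref{SC} proves Theorem~\ref{bpf}. These are combined in Sections~\ref{BNC} and~\ref{BGS}. Sections~\ref{LB} and~\ref{MSI} contain the lower bounds.

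\section{Two results from linear algebra}\label{LA}
In this section, $\sigma\in\Z^n$ is indivisible, and $v_1,\dots,v_k\in\Z_{\geq0}^n$ are nonzero vectors with sum $\alpha$ that span the hyperplane $\sigma^\perp\subset\Q^n$. Let $d$ be the largest entry of any $v_i$.

\begin{proposition}\label{product}
We have $|\sigma|_\alpha\leq\prod_x\alpha_x$.
\end{proposition}

\begin{proof}
Say $v_1,\dots,v_{n-1}$ are linearly independent. The signed maximal minors of the matrix with these rows form a nonzero integer multiple of $\sigma$. Append a last row whose entry is $\alpha_x$ if $\sigma_x>0$, and $0$ otherwise. The resulting determinant is a nonzero integer multiple of $|\sigma|_\alpha$.

Divide column $x$ by $\alpha_x$, for each $x$. The first $n-1$ entries of every column now form a convex combination of the zero vector and the standard basis vectors. The determinant is affine in each of these truncated columns. So it suffices to bound it by $1$ for a $0/1$ matrix in which each column has at most one $1$ above the last row. Such a matrix is a submatrix of the incidence matrix of a bipartite graph, and hence is totally unimodular.
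\end{proof}

For the second result we use Hadamard's inequality. It is too weak only for rows of shape $(3,1)$ and $(4,1)$, so we eliminate those rows first.

\begin{proposition}\label{exponential}
We have $d\,|\sigma|_\alpha\leq10^5\cdot4^{N/5}$.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_\nu$ be the distinct nonzero values of $|\sigma_x|$. The vector $w\in\Z^\nu$ is indivisible. Define $\pi:\Z^n\to\Z^\nu$ by $\pi(e_x)=\operatorname{sgn}(\sigma_x)e_j$ if $|\sigma_x|=w_j$, and $\pi(e_x)=0$ if $\sigma_x=0$. Then $\pi$ is onto and $w\cdot\pi(v)=\sigma(v)$. So the vectors $\rho_i=\pi(v_i)$ span $w^\perp$. We may assume that $\rho_1,\dots,\rho_{\nu-1}$ is a basis.

Call an index $i$ \emph{tight} if $i<\nu$, $\rho_i=\pm(ae_j-e_l)$ with $a\in\{3,4\}$ and $j\neq l$, and $\|v_i\|_1=a+1$. Call all other indices \emph{loose}, and let $b$ be the sum of $\|v_i\|_1$ over the loose indices.

\smallskip
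\emph{Step 1: the tight indices.}
Represent each tight index by an edge $j\to l$ with label $a$, so that $w_l=aw_j$. By linear independence, these edges form a forest on $\{1,\dots,\nu\}$. It has $g+1$ components, where $g\leq b$ is the number of loose indices $i<\nu$. Let $P_C$ be the product of the labels in a component $C$. Since $a\leq4^{(a+1)/5}$, we have
$$P:=\prod_CP_C\leq4^{(N-b)/5}.$$

For $j\in C$, let $u_j$ be the product of $1/a$ over the edges of $C$ that point away from $j$. Then $P_Cu_j\in\Z$, and $u_l=au_j$ for each edge $j\to l$. So $u$ is proportional to $w$ on $C$. The $u_j$ with $j\in C$ are therefore distinct numbers of the form $3^{-s}4^{-s'}$ with $s,s'\in\Z_{\geq0}$. It follows that
\begin{equation}\label{u}
\sum_{j\in C}u_j\leq\frac32\cdot\frac43=2,\quad\text{and $u_j\leq\tfrac13$ for all but at most one $j\in C$.}
\end{equation}

\emph{Step 2: the loose indices.}
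For each loose $i<\nu$, define a vector $\bar\rho_i$, indexed by the components, by $\bar\rho_i(C)=\sum_{j\in C}\rho_i(j)u_j$. Put $\theta=26^{1/12}$ and $\mu=\|v_i\|_1$. We claim that $\|\bar\rho_i\|_2\leq\theta^\mu$.

Let $s_+$ and $s_-$ be the $1$-norms of the positive and negative parts of $\rho_i$. Both are at least $1$, because $\rho_i$ is a nonzero vector in $w^\perp$, and $s_++s_-\leq\mu$. The two parts contribute nonnegative vectors to $\bar\rho_i$, with opposite signs. Hence $\|\bar\rho_i\|_2^2\leq s_+^2+s_-^2$.

The inequality $(\mu-1)^2+1\leq26^{\mu/6}$ holds for $\mu=2,3$ and, by induction, for $\mu\geq6$. For $\mu=4,5$ we have $26^{4/6}>8$ and $26^{5/6}>15$. This proves the claim unless $\{s_+,s_-\}=\{a,1\}$ and $\mu=a+1$ with $a\in\{3,4\}$.

In that case, since $i$ is loose, the part of $1$-norm $a$ has at least two nonzero coordinates. If all of them lie in one component, its contribution has norm at most $a-\frac23$ by \eqref{u}. Otherwise its contribution has norm at most $\sqrt{(a-1)^2+1}\leq a-\frac23$. So $\|\bar\rho_i\|_2^2\leq(a-\frac23)^2+1$. This is less than $7$ for $a=3$ and less than $13$ for $a=4$, which proves the claim.

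\smallskip
\emph{Step 3: the conclusion.}
The $g\times(g+1)$ matrix with rows $\bar\rho_i$ has rank $g$, since its kernel corresponds to the line $\Q w$. Let $z_C$ be its signed maximal minors. The vector with coordinates $Pz_Cu_j$, for $j\in C$, is nonzero and orthogonal to $\rho_1,\dots,\rho_{\nu-1}$. It is integral, because column $C'$ of the matrix becomes integral when multiplied by $P_{C'}$. So it is a nonzero integer multiple of $w$. Hadamard's inequality now gives
$$w_j\leq u_jM,\qquad\text{where }M=4^{(N-b)/5}\theta^b.$$

We have $|\sigma|_\alpha=\sum_i|\sigma|_{v_i}$. The loose indices contribute at most $bM/2$. A tight index with edge $j\to l$ contributes $w_l$, and each $l$ is the head of at most two edges. By \eqref{u}, the tight indices contribute at most $2\sum_lw_l\leq4(b+1)M$. Finally $d\leq b+5$. Therefore
$$d\,|\sigma|_\alpha\leq(b+5)(\tfrac92b+4)\,c^b\,4^{N/5}\leq\tfrac92(b+3)^2c^b\,4^{N/5},\qquad c=\theta/4^{1/5}.$$
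Here $c^{60}=26^5/4^{12}$, so $c<e^{-1/175}$. Thus $(b+3)^2c^b\leq e^{3/175}(350/e)^2<17000$.
\end{proof}

\section{Computational invariant theory}\label{CIT}
The bounds in \eqref{old} rest on Derksen's estimate \cite{Derksen}, which is quadratic in the degree needed for the null cone. We use the Brian\c con--Skoda theorem in its place.

\begin{theorem}[{\cite[Theorem~2.1]{LT}}]\label{BS}
Let $J$ be an ideal in a pseudo-rational local ring of dimension $r\geq1$. Then the integral closure of $J^r$ is contained in $J$.
\end{theorem}

The local rings of $\SI(Q,\alpha)$ are pseudo-rational. In characteristic $0$, the ring has rational singularities by \cite{Boutot}, which implies pseudo-rationality \cite{LT}. In positive characteristic, $K[\Rep(Q,\alpha)]$ has a good filtration as an $\SL(\alpha)$-module, see \cite{DM3}. So $\SI(Q,\alpha)$ is strongly $F$-regular by \cite{Hashimoto}, hence $F$-rational, and hence pseudo-rational by \cite{Smith2}.

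The next argument is close to the inclusion bounds for tight closure in \cite{Smith1}. It works directly with weights, so we never need to convert to total degree.

\begin{proposition}\label{linear}
We have $\beta_w(Q,\alpha)\leq r\,\gamma_w(Q,\alpha)$.
\end{proposition}

\begin{proof}
Write $S=\SI(Q,\alpha)$ and $\delta=\gamma_w(Q,\alpha)$, and let $S_+$ be the sum of the spaces of nonzero weight. We may assume that $r\geq1$. Choose homogeneous semi-invariants $f_1,\dots,f_l$ that define the null cone and have nonzero weights of norm at most $\delta$. By Hilbert's theorem \cite[Lemma~2.4.5]{DK}, $S$ is finite over $K[f_1,\dots,f_l]$. In particular, the ideal $J=(f_1,\dots,f_l)$ is $S_+$-primary.

Let $f\in S$ have weight $\sigma$ with $|\sigma|_\alpha>r\delta$. It satisfies an equation
$$f^e+a_1f^{e-1}+\dots+a_e=0,$$
in which $a_i$ is a linear combination of monomials in the $f_j$ of weight $i\sigma$. By the triangle inequality, each of these monomials has at least $i|\sigma|_\alpha/\delta>ir$ factors. So $a_i\in J^{ir}$, and $f$ is integral over $J^r$.

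Theorem~\ref{BS} shows that $f$ lies in $J$ after localizing at $S_+$. Since $J$ is $S_+$-primary, $f\in J$. Write $f=\sum_jg_jf_j$, where each term has weight $\sigma$. No $f_j$ has weight $\sigma$, so $g_j\in S_+$ and $f\in S_+^2$. Thus only weights of norm at most $r\delta$ occur in $S_+/S_+^2$, and the claim follows from the graded Nakayama lemma.
\end{proof}

\begin{remark}
Let a reductive group $G$ act linearly on $V$ in characteristic $0$, and suppose that invariants of degree at most $\gamma$ define the null cone. The same proof, with total degree in place of $|\cdot|_\alpha$, gives $\beta(K[V]^G)\leq r\gamma$, where $r=\dim K[V]^G$. The bound in \cite{Derksen} is $\max\{2,\frac38r\gamma^2\}$.
\end{remark}

\section{Stability conditions and determinants}\label{SC}
We use the following results of King \cite{King}. A representation $V$ is called \emph{$\sigma$-semistable} if $\sigma(\udim V)=0$ and $\sigma(\udim W)\leq0$ for all subrepresentations $W$. This holds if and only if some semi-invariant whose weight is a positive multiple of $\sigma$ is nonzero at $V$. The $\sigma$-semistable representations form an abelian category of finite length.

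Fix $V$, $\sigma$ and $d$ as in Theorem~\ref{bpf}. We use the notation of Theorem~\ref{si} for $\tau=d\sigma$, and write $\E=\E_\tau$. The group
$$\Gamma=\prod_{x\in Q_+}\GL(A_x)\times\prod_{y\in Q_-}\GL(B_y)$$
acts on $\E$, $V_+$ and $V_-$. The scalars $\lambda\in K^\star$, embedded diagonally in $\Gamma$, act trivially on $\E$. Let $F=K(\E)$. For a finite-dimensional rational $\Gamma$-module $Z$, the group $\Gamma$ acts semilinearly on $Z\otimes F$.

The next lemma plays the role of the regularity lemma of \cite{IQS}, and of Amitsur's division algebra in \cite{DM4}.

\begin{lemma}\label{divisible}
Suppose that each scalar $\lambda$ acts on $Z$ as $\lambda^w$. If $L'\subseteq L$ are $\Gamma$-stable $F$-subspaces of $Z\otimes F$, then $d$ divides $w\dim_F(L/L')$.
\end{lemma}

\begin{proof}
It is enough to treat $L'=0$. Let $\ell=\dim_FL$. The line $\bigwedge^\ell L$ is spanned by a vector $\kappa\in\bigwedge^\ell Z\otimes K[\E]$ with coprime coordinates, and $\kappa$ is unique up to $K^\star$. So $\Gamma$ acts on $\kappa$ by a character $\chi$, and $\chi(\lambda)=\lambda^{w\ell}$. But $\chi$ is a product of powers of determinants of matrices whose sizes are divisible by $d$.
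\end{proof}

We also need the usual description of the tangent space to a rank variety. To prove it, bring $M$ to diagonal form. Its use below is in the spirit of Schofield's study of generic homomorphisms \cite{Schofield}.

\begin{lemma}\label{tangent}
Let $M,M'$ be matrices over a field, with $M$ of rank $u$. If all minors of size $u+1$ of $M+\varepsilon M'$ vanish modulo $\varepsilon^2$, then $M'(\ker M)\subseteq\im M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{bpf}]
Let $t\in\E\otimes F$ be the generic element, and let $H=\ker t_V\subseteq V_+\otimes F$. This subspace is $\Gamma$-stable. By Theorem~\ref{si}, it suffices to show that $H=0$.

Let $F'$ be the fraction field of $F[H]=\Sym(H^*)$, and let $\varphi\in H\otimes_FF'$ be the generic vector. We regard the components of $\varphi$ as linear maps $\varphi_x:A_x^*\otimes F'\to V(x)\otimes F'$. Let $u_x$ be the rank of $\varphi_x$. By hypothesis, either $u_x=\dim V(x)$ or $u_x<d$.

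\smallskip
\emph{Step 1: we have $\im\varphi_x=U(x)\otimes_FF'$ for a $\Gamma$-stable $F$-subspace $U(x)\subseteq V(x)\otimes F$.}
We may assume that $u_x<d$. The wedge product of $u_x$ independent columns of $\varphi_x$ has coordinates that are forms of degree $u_x$ on $H$. Dividing by their greatest common divisor, we get a Pl\"ucker vector
$$\omega\in\Sym^e(H^*)\otimes\textstyle\bigwedge^{u_x}V(x),\qquad 0\leq e\leq u_x,$$
of $\im\varphi_x$ with coprime coordinates. It is unique up to $F^\star$. The generic vector $\varphi$ is $\Gamma$-invariant, so $\im\varphi_x$ and the line $F\omega$ are $\Gamma$-stable.

Now $H^*$ is a quotient of $V_+^*\otimes F$. So $F\omega$ is a $\Gamma$-stable subquotient of $Z\otimes F$ for $Z=\Sym^e(V_+^*)\otimes\bigwedge^{u_x}V(x)$. Scalars act on $Z$ as $\lambda^{-e}$. Lemma~\ref{divisible} gives $d\mid e$. Hence $e=0$, which is the assertion.

For $y\in Q_-$, let $U(y)$ be the sum of the images of the $U(x)$, $x\in Q_+$, along all paths to $y$. Put $U_+=\bigoplus_xU(x)\otimes A_x$ and $U_-=\bigoplus_yU(y)\otimes B_y$. Then $H\subseteq U_+$ and $t_V(U_+)\subseteq U_-$. Step 1 also gives
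\begin{equation}\label{span}
\{s_V\varphi\mid s\in\E\otimes F'\}=U_-\otimes_FF'.
\end{equation}

\emph{Step 2: if $\psi\in V_+\otimes F$ and $t_V\psi\in U_-$, then $\psi\in U_+$.}
By \eqref{span}, there is an $s\in\E\otimes F'$ with $s_V\varphi=-t_V\psi$. Thus
$$(t+\varepsilon s)_V(\varphi+\varepsilon\psi)\equiv0\pmod{\varepsilon^2}.$$
Consider the closed subscheme of $\E\times V_+$ consisting of the pairs $(t',\varphi')$ with $t'_V\varphi'=0$. Over the open subset of $\E$ where the rank is maximal, it is a vector bundle. This bundle is an integral scheme with generic point $(t,\varphi)$, so the minors of size $u_x+1$ of $\varphi'_x$ vanish on it identically. In particular they vanish at its $F'[\varepsilon]/(\varepsilon^2)$-point $(t+\varepsilon s,\varphi+\varepsilon\psi)$. By Lemma~\ref{tangent}, $\psi_x(\ker\varphi_x)\subseteq U(x)\otimes_FF'$.

Let $L_x\subseteq A_x^*\otimes F$ be the intersection of the spaces $\psi_x^{-1}(U(x))$ over all $\psi\in t_V^{-1}(U_-)$. This subspace is $\Gamma$-stable. We have just seen that $L_x\otimes_FF'$ contains $\ker\varphi_x$, so $L_x$ has codimension at most $u_x$. By Lemma~\ref{divisible}, the codimension is divisible by $d$. If $u_x<d$, it is therefore $0$. If $u_x=\dim V(x)$, it is $0$ trivially. Hence $\psi\in U_+$.

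\smallskip
\emph{Step 3: we have $H=0$.}
The map $t_V$ has the generic rank. So Lemma~\ref{tangent} applies to $(t+\varepsilon s)_V$ for every $s\in\E\otimes F'$, and by \eqref{span} we get $U_-\subseteq\im t_V$. With Step 2, this gives $t_V(U_+)=U_-$. Therefore
$$\dim_FH=\dim_FU_+-\dim_FU_-=d\sum_{x\in Q_+\cup Q_-}\sigma_x\dim_FU(x).$$
Specialize the spaces $U(x)$ at a general $K$-point of $\E$, which preserves their dimensions. Let $W\subseteq V$ be the subrepresentation generated by the specialized spaces at the vertices of $Q_+$. Then $W(x)\supseteq U(x)$ for $x\in Q_+$, and $W(y)\subseteq U(y)$ for $y\in Q_-$. So $\dim_FH\leq d\,\sigma(\udim W)\leq0$.
\end{proof}

\section{Bounds for the null cone}\label{BNC}
The first half of the next proof is the extremal ray argument of \cite[Section~6]{DM2}.

\begin{proof}[Proof of Theorem~\ref{null cone bound}]
Let $V$ lie outside the null cone. Consider the rational polyhedral cone of all $\sigma\in\Q^n$ with $\sigma(\alpha)=0$ and $\sigma(\udim W)\leq0$ for every subrepresentation $W$. It is nonzero by King's criterion. It contains no line. Indeed, if $\sigma$ and $-\sigma$ both lie in it, then $\sigma$ vanishes on all composition factors of $V$, and these include the simple representation at each vertex.

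Let $\sigma$ be the indivisible integral vector on an extremal ray. Then $\sigma^\perp$ is spanned by the dimension vectors of the subrepresentations $W$ with $\sigma(\udim W)=0$. Let $V_1,\dots,V_k$ be the Jordan--H\"older factors of $V$ in the category of $\sigma$-semistable representations, and put $v_i=\udim V_i$. Each such $W$ is a subobject of $V$ in this category, so $\udim W$ is a sum of some of the $v_i$. Hence the $v_i$ span $\sigma^\perp$, and we are in the setting of Section~\ref{LA}.

Let $d\leq\alpha_{\max}$ be the largest entry of any $v_i$. By Theorems~\ref{bpf} and~\ref{si}, a general $t\in\E_{d\sigma}$ makes every $t_{V_i}$ invertible. The map $t_V$ is block triangular with these diagonal blocks. So a semi-invariant of weight $d\sigma$ is nonzero at $V$. Propositions~\ref{product} and~\ref{exponential} give $|d\sigma|_\alpha\leq\Phi(\alpha)$.
\end{proof}

\section{Bounds for generating semi-invariants}\label{BGS}

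\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorem~\ref{null cone bound} and Proposition~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{independent}]
We use polarization as in \cite[Section~8]{DM2}. Let $Q'$ be obtained from $Q$ by keeping at most $\alpha_x\alpha_y$ of the arrows from $x$ to $y$, for all $x$ and $y$. By Weyl's theorem \cite[Section~7.1]{KP}, the polarizations of a generating set of $\SI(Q',\alpha)$ generate $\SI(Q,\alpha)$. Polarization preserves weights. Now apply Theorem~\ref{main} to $Q'$, and note that
$$\dim\SI(Q',\alpha)\leq\dim\Rep(Q',\alpha)\leq\sum_{x<y}(\alpha_x\alpha_y)^2\leq\tfrac12\|\alpha\|_2^4.\qedhere$$
\end{proof}

\section{Exponential lower bounds}\label{LB}
We adapt the zigzag example of \cite[Section~9]{DM2}. Choose positive integers $a_i,b_i$ for $1\leq i<n$. Let $Q$ have vertices $1,\dots,n$ and $a_ib_i$ arrows between $i$ and $i+1$, directed from the odd vertex to the even one. Let $R_i$ have dimension $a_i$ at $i$, dimension $b_i$ at $i+1$, and dimension $0$ elsewhere. We let the arrows between $i$ and $i+1$ act on $R_i$ as a basis of the space of all linear maps. Put $R=\bigoplus_iR_i$. Let $\sigma$ be the indivisible weight with $\sigma_1>0$ and $a_i\sigma_i+b_i\sigma_{i+1}=0$ for all $i$.

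\begin{lemma}\label{zigzag}
If $R$ is $\tau$-semistable, then $\tau\in\Z_{\geq0}\,\sigma$. For every $d\geq1$ there is a $t\in\E_{d\sigma}$ with $\det t_R\neq0$. Consequently $\gamma_w(Q,\udim R)\geq|\sigma|_{\udim R}$.
\end{lemma}

\begin{proof}
The numbers $\tau(\udim R_i)$ are nonpositive and have sum $0$, so they all vanish. Also $\tau_2\leq0$, because $R(2)$ is a subrepresentation. This proves the first claim. For the second, note that $t_R=\bigoplus_it_{R_i}$. The summands depend on different blocks of $t$, and each can be an arbitrary linear map between two spaces of equal dimension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
(1) Write $N=5(n-1)+j$ with $0\leq j\leq4$. Take all $b_i=1$, take $a_i=4$ for $i<n-1$, and take $a_{n-1}=4+j$. Then $\alpha=\udim R$ has total size $N$, and $\sigma_1=1$. We get
$$|\sigma|_\alpha\geq|\sigma_n|=(4+j)4^{n-2}\geq\tfrac12\,4^{N/5}.$$

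(2) Take all $a_i=a$, take $b_i=1$ for $i<n-1$, and take $b_{n-1}=a+1$. Then $\udim R=\alpha$ and $(a+1)|\sigma_n|=a^{n-1}\sigma_1$. So $a+1$ divides $\sigma_1$, and $|\sigma|_\alpha\geq\alpha_n|\sigma_n|\geq(a+1)a^{n-1}$, as required.

(3) Start from the example in (1) of total size $N-2p$. Add a vertex $0$ and $m+1$ arrows from $1$ to $0$, where $m\geq N$. Extend $\sigma$ by $\sigma_0=-1$. Regard $X\in\M_{p,p}^{m+1}$ as a representation supported on the vertices $0$ and $1$, and let $\alpha=\udim(X\oplus R)$. Consider the ring homomorphism
$$\rho:\SI(Q,\alpha)\to R(p,m+1),\qquad\rho(f)(X)=f(X\oplus R).$$
As in Lemma~\ref{zigzag}, $\rho$ kills every weight space except those of weight $d\sigma$ with $d\geq0$.

For $t\in\E_{d\sigma}$ we have $\det t_{X\oplus R}=\pm\det t_X\det t_R$, and the two factors depend on disjoint blocks of $t$. By Lemma~\ref{zigzag} and Theorem~\ref{si}, $\rho$ maps $\SI(Q,\alpha)_{d\sigma}$ onto the degree $pd$ part of $R(p,m+1)$. Hence $\rho$ is surjective, and
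$$\beta_w(Q,\alpha)\geq\frac{|\sigma|_\alpha}{p}\,\beta(R(p,m+1)).$$

Substituting the identity for one matrix maps $R(p,m+1)$ onto the ring of conjugation invariants of $m$ matrices of size $p\times p$, see \cite{Domokos}. In characteristic $p$, that ring is not generated in degrees less than $m$, see \cite{DKZ}. So $\beta(R(p,m+1))\geq m$, and
$$\beta_w(Q,\alpha)\geq\frac m{2p}\,4^{(N-2p)/5}.$$
Finally, $r\geq\dim R(p,m+1)\geq m$. Since $m\geq N$, we also have $r\leq\dim\Rep(Q,\alpha)\leq C_pm$ for a constant $C_p$ depending only on $p$.
\end{proof}

\section{A lower bound for matrix semi-invariants}\label{MSI}
We prove Proposition~\ref{sqrt2} by counting multilinear invariants. For $s>0$ define
$$\psi(s)=(1+s)^2\log(1+s)-(s^2+s)\log s-2s,$$
and set $\psi(0)=0$. Put $u_t(s)=\psi(s)+\psi(t-s)-\psi(t)$.

\begin{lemma}\label{calculus}
Let $1\leq t_0<\sqrt2$. There is a $c>0$ such that $u_t(s)\geq cs\log(1/s)$ whenever $1\leq t\leq t_0$ and $0<s\leq t/2$.
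\end{lemma}

\begin{proof}
Direct computation gives
$$\psi(s)=s^2\psi(1/s),\qquad\psi''(s)=2\log\Big(1+\frac1s\Big)-\frac1s,\qquad\psi'''(s)=\frac{1-s}{s^2(1+s)}.$$
In particular, $\psi''>0$ on $[\frac12,\infty)$, and $\psi'''$ is strictly decreasing on $(0,\sqrt2\,]$.

Put $u=u_{\sqrt2}$ and $b=1/\sqrt2$. Then $u(0)=u(b)=u'(b)=0$, and $u'''>0$ on $(0,b)$. For $0<s<b$, Rolle's theorem gives $u(s)=\frac16u'''(\xi)s(s-b)^2$ for some $\xi\in(0,b)$. So $u(s)>0$. For $t$ and $s$ as in the statement, it follows that
$$u_t(s)=u(s)+\int_t^{\sqrt2}\big(\psi'(v)-\psi'(v-s)\big)\,dv>0,$$
since $v-s\geq\frac12$. The ratio $u_t(s)/(s\log(1/s))$ tends to $1$ as $s\to0$, uniformly in $t$. The lemma follows by compactness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sqrt2}]
Fix $t_0$ with $1<t_0<\sqrt2$, and let $d=\lfloor t_0k\rfloor$. By Weyl's theorem, $\beta(R(k,m))$ is the same for all $m\geq k^2$. So it suffices to show that, for large $k$, the ring $R(k,kd)$ needs a generator of degree $kd$.

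By Schur--Weyl duality and the hook length formula, the multilinear invariants of $kj$ matrices form a space of dimension $(kj)!\,p_j$, where
$$p_j=(kj)!\,\Big(\prod_{i=1}^k\prod_{l=1}^j(i+l-1)\Big)^{-2}.$$
All invariants have degree divisible by $k$. So the multilinear invariants of $kd$ matrices that are polynomials in invariants of smaller degree form a space of dimension at most
$$\sum_{e=1}^{d-1}\binom{kd}{ke}(ke)!\,p_e\,(kd-ke)!\,p_{d-e}=(kd)!\sum_{e=1}^{d-1}p_ep_{d-e}.$$
We must show that $\sum_ep_ep_{d-e}<p_d$.

For $1\leq j\leq2k$, comparing sums with integrals gives
\begin{align*}
\log\frac{p_j}{p_{j-1}}&=\sum_{i=0}^{k-1}\big(\log(kj-i)-2\log(j+i)\big)
=-k\,\psi'\Big(\frac jk\Big)+O\Big(\frac kj+\log k\Big)\\
&=-k^2\Big(\psi\Big(\frac jk\Big)-\psi\Big(\frac{j-1}k\Big)\Big)+O\Big(\frac kj+\log k\Big),
\end{align*}
with absolute implied constants. Let $1\leq e\leq d/2$. Sum this over $d-e<j\leq d$, and subtract its sum over $1\leq j\leq e$. We obtain
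$$\log\frac{p_d}{p_ep_{d-e}}=k^2u_{d/k}(e/k)+O\big(k\log(2e)+e\log k\big).$$
By Lemma~\ref{calculus}, the main term is at least $cek\log(k/e)$. The error is $o(ek\log(k/e))$ uniformly in $e$, as one sees by treating $e\leq\sqrt k$ and $e>\sqrt k$ separately. Hence there is a $c'>0$ such that $p_ep_{d-e}\leq p_d\exp(-c'k)$ for all $e$, once $k$ is large. There are fewer than $2k$ values of $e$, so the required inequality follows.
\end{proof}

\end{document}
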